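\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,geometry}
\newcommand{\kh}{\hat{\bm k}}
\newcommand{\PP}{\mathcal P}
\newcommand{\fu}{\mathrm{erg\,cm^{-2}\,s^{-1}}}

\begin{document}

\title{A sharp ceiling on the magnetic axion signal of a\\ strange quark star in SGR 0501$+$4516}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how brightly magnetized quark matter can shine in axions when its magnetic field is unknown. A sum rule for the Dirac equation bounds the emissivity in static fields of every strength and geometry. For degenerate quarks the bound is $0.128\,vg^2T^5$ per flavor, where $v$ is the Fermi velocity and $g$ is the axion coupling. Its constant per solid angle is optimal, and a uniform field attains at least 44\% of it at every $v$. With couplings from the three-flavor Nambu--Jona-Lasinio model, we obtain the largest X-ray flux that this emission can give from SGR 0501$+$4516, and an explicit spectrum that approaches it. A recently proposed benchmark falls more than 17 orders of magnitude short of detection.
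\end{abstract}

\section{Introduction}

A strange star is a hypothetical compact object made of deconfined up, down, and strange quarks. Such stars can exist if this mixture is more tightly bound than nuclear matter \cite{Witten}. Their masses and radii resemble those of neutron stars, so a messenger that leaves the interior directly, such as the axion, would be valuable.

Magnetars are natural targets, because their exterior field turns escaping axions into X-rays. This signal has been calculated for nucleonic cores \cite{Fortin}. Das \cite{Das} proposed that SGR 0501$+$4516 is a strange quark magnetar whose axions could be seen by Fermi-LAT, IXPE, and XMM-Newton. That work gives no formula for the emissivity or the flux.

The interior field also produces axions, by bending the paths of charged fermions. Borisov and Grishina \cite{BG} found an emissivity proportional to $B^{2/3}T^{13/3}$ for ultrarelativistic electrons in a weak uniform field. Kachelrie\ss, Wilke, and Wunner \cite{KWW} summed the Landau transitions numerically for stronger uniform fields. For a lattice of flux tubes they obtained only a crude estimate. Maruyama et al.\ \cite{Maruyama} found numerically that the emission peaks when the cyclotron frequency is comparable to the temperature. Each of these calculations needs the interior field as input, and that field is not known.

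We remove this dependence by bounding the emission over \emph{all} static fields. The main result is the pair of inequalities (\ref{boundA}) and (\ref{boundB}), which involve no semiclassical approximation. We then find the uniform-field spectrum at any Fermi velocity and use it to show that the bound is sharp. Finally we apply both results to SGR 0501$+$4516 in the Nambu--Jona-Lasinio (NJL) model of Ref.~\cite{Das}. Throughout, quarks are quasiparticles in static mean fields, and $m_a\ll T$. Emission in quark--quark collisions and by collective modes is not included in the bounds.

\section{NJL Model and the Axion-Quark Couplings}

The NJL model generates quark masses through contact interactions \cite{NJL}. Its three-flavor Lagrangian with an axion field $\theta=a/f_a$ is
\begin{align}
\mathcal L={}&\bar\psi(i\gamma^\mu\partial_\mu-\hat m)\psi
+\frac{G_S}{2}\sum_{b=0}^8\left[(\bar\psi\lambda_b\psi)^2+(\bar\psi i\gamma_5\lambda_b\psi)^2\right]+\mathcal L_V\notag\\
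&-K\left\{e^{i\theta}\det[\bar\psi(1+\gamma_5)\psi]+\mathrm{h.c.}\right\},
\end{align}
with $K>0$ and cutoff $\Lambda=750$ MeV \cite{Das}. We keep the vector interaction $\mathcal L_V$ as a static mean field, which shifts the chemical potentials to effective values $\mu_q<\Lambda$.

The couplings follow from the usual alignment of chiral phases \cite{DV}. A keV axion varies slowly on mesonic scales, so the condensates follow it. Write $\langle\bar q(1+\gamma_5)q\rangle=-\sigma_qe^{-i\phi_q}$ with $\sigma_q>0$. The gap equations are
\begin{equation}
M_ue^{i\phi_u}=m_u+2G_S\sigma_ue^{i\phi_u}+2K\sigma_d\sigma_se^{i(\theta-\phi_d-\phi_s)}
\end{equation}
and its permutations. Multiplying by $\sigma_qe^{-i\phi_q}$ and taking the imaginary part gives
\begin{equation}
m_q\sigma_q\sin\phi_q=2K\sigma_u\sigma_d\sigma_s\sin(\theta-\phi_u-\phi_d-\phi_s).
\end{equation}
To first order, $\phi_q=C_q\theta$ with
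\begin{equation}\label{Cq}
C_q=\frac{\chi}{m_q\sigma_q},\qquad
\frac1\chi=\sum_q\frac1{m_q\sigma_q}+\frac1{2K\sigma_u\sigma_d\sigma_s},
\end{equation}
where $\chi$ is the known topological susceptibility of the model \cite{chi}. Thus $C_q>0$ and $\sum_qC_q<1$ at every density.

A chiral rotation removes the phase of each mass. Up to an irrelevant sign, it leaves
\begin{equation}\label{coupling}
\mathcal L_{aq}=\frac{C_q}{2f_a}\,\partial_\mu a\;\bar q\gamma^\mu\gamma_5q,\qquad g_q\equiv\frac{C_qM_q}{f_a}.
\end{equation}
A populated flavor has $M_q<\mu_q<\Lambda$. The combination that will enter the flux therefore satisfies
\begin{equation}\label{G}
G^2\equiv\sum_qv_qg_q^2\le\frac{\Lambda^2}{f_a^2},
\end{equation}
where $v_q=(1-M_q^2/\mu_q^2)^{1/2}$ is the Fermi velocity. The emissivity results below use only Eq.~(\ref{coupling}), so they also apply to other axion models and to electrons.

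\section{SGR 0501$+$4516 as a Strange Quark Magnetar}

SGR 0501$+$4516 was discovered in outburst in 2008 and rotates with a period of 5.76 s. Its spin-down and its X-ray spectrum both indicate a surface field near $2\times10^{14}$ G, and its characteristic age exceeds $10^4$ yr \cite{obs}. We adopt the commonly used distance $d=2$ kpc and a radius $R=10$ km, and we neglect gravity.

Ref.~\cite{Das} uses $2\times10^{15}$ G and a larger distance, which would lower every flux below. To cover both field values we write
\begin{equation}
b=\frac{B_T}{2\times10^{14}\ \mathrm G},\qquad T_8=\frac{T}{10^8\ \mathrm K},
\end{equation}
where $B_T$ is the surface dipole field transverse to the line of sight and $T$ is the core temperature. As in Ref.~\cite{Das}, the quark composition is a hypothesis.

\section{Axion Emissivity of the Strange Star in an Arbitrary Field}

Sum rules for nonrelativistic nucleon spins have long been used to constrain axion emission from supernovae \cite{spin}. In hadron physics, the Adler--Weisberger relation follows from the algebra of axial charges on a null plane \cite{AW}. We borrow the null-plane idea and apply it to a quark in an external field. It accounts for recoil and retardation exactly.

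Consider one flavor and drop its index. Its Hamiltonian is
\begin{equation}\label{H}
H=-i\bm\alpha\cdot\nabla+U(\bm x),
\end{equation}
where $U$ is any Hermitian matrix in spin and color that contains no derivatives. We take $U$ to be periodic up to gauge transformations, with an arbitrarily large cell, so the states form Bloch bands $E(\bm p)$. The \emph{magnetic case} is
\begin{equation}
U=-\bm\alpha\cdot\bm A(\bm x)+\beta M,
\end{equation}
where $M>0$ is constant and $\bm A$ contains arbitrary magnetic and chromomagnetic potentials, with their charges.

Fix the axion direction $\kh$. We assume that the group velocity along it is below the speed of light, $\kh\cdot\nabla_{\bm p}E<1$. We will see that this is automatic in the magnetic case. For any weight $\PP(\omega)\ge0$, define
\begin{equation}
Q[\PP]=\int_0^\infty d\omega\,\PP(\omega)\frac{d^2Q}{d\omega\,d\Omega},
\end{equation}
where $Q$ is the axion power per unit volume. Let $N(E)$ be the exact density of states of $H$ per unit volume, $n(E)$ the Fermi function, and $h_0=-dn/dE$.

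\medskip\noindent\textbf{Emissivity bound.} {\itshape At order $f_a^{-2}$, for every $U$, $\kh$, $\mu$, and $T$,
\begin{equation}\label{boundA}
Q[\PP]\le\frac{C^2}{64\pi^2f_a^2}\,
\sup_\omega\left[\PP(\omega)\,T\omega^4e^{-\omega/2T}\right]\int dE\,N\xi h_0,
\end{equation}
where $\xi=1$ in general and $\xi=M^2/E^2$ in the magnetic case. If the chemical potential is averaged at fixed $H$ with the weight $e^{-|\mu'-\mu|/\delta}/2\delta$, then
\begin{equation}\label{boundB}
\overline Q[\PP]\le\frac{C^2}{64\pi^2f_a^2}\,
\sup_\omega\left[\PP(\omega)\frac{\omega^5e^{\omega/2\delta}}{e^{\omega/T}-1}\right]\int dE\,N\xi h_\delta,
\end{equation}
where $h_\delta$ is the same average of $h_0$.}

\medskip
The derivation has four steps.

\medskip\noindent\emph{Step 1: the emission rate.} An emission $i\to j$ has $E_j=E_i-\omega$ and $\bm p_j=\bm p_i-\omega\kh$. It therefore conserves $\tilde{\bm p}=\bm p-E\kh$, modulo the reciprocal lattice. For eigenstates $\psi_i$ normalized on the cell, set
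\begin{equation}
u_i=e^{-iE_i\kh\cdot\bm x}\psi_i,\qquad W=1-\bm\alpha\cdot\kh\ge0,\qquad
w_i=\langle u_i|W|u_i\rangle=1-\kh\cdot\nabla_{\bm p}E_i.
\end{equation}
Among states of equal $E$ and $\bm p$ we choose a basis in which $W$ is diagonal. Since $w_i>0$, the map $\bm p\mapsto\tilde{\bm p}$ is monotonic on each line parallel to $\kh$. Each band thus has one state for each $\tilde{\bm p}$, and $d^3\tilde p=w_i\,d^3p$.

The vertex (\ref{coupling}) has modulus $(C\omega/2f_a)|\langle u_j|W\gamma_5|u_i\rangle|$. The golden rule gives
\begin{align}\label{golden}
Q[\PP]=\sum_{i,j}\int\frac{d^3p}{(2\pi)^3}\int_0^\infty d\omega\,&\PP\,\frac{\omega^2}{8\pi^2}\,
\delta\big(E_i(\bm p)-E_j(\bm p-\omega\kh)-\omega\big)\notag\\
&\times\frac{C^2\omega^2}{4f_a^2}|\langle u_j|W\gamma_5|u_i\rangle|^2\,n_i(1-n_j),
\end{align}
where $\bm p$ runs over the Brillouin zone and the sums include negative-energy bands. The delta function yields $1/w_j$, and the change of variable to $\tilde{\bm p}$ yields $1/w_i$. Hence
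\begin{equation}\label{master}
Q[\PP]=\frac{C^2}{32\pi^2f_a^2}\int\frac{d^3\tilde p}{(2\pi)^3}
\sum_{E_i>E_j}\PP(\omega)\,\omega^4|X_{ji}|^2\,n_i(1-n_j),
\end{equation}
where $\omega=E_i-E_j$ and $X_{ji}=\langle u_j|W\gamma_5|u_i\rangle/\sqrt{w_iw_j}$ is a Hermitian matrix.

\medskip\noindent\emph{Step 2: the sum rule.} The Hamiltonian is linear in the momentum, so $H\psi_i=E_i\psi_i$ becomes
\begin{equation}\label{pencil}
Hu_i=E_iWu_i.
\end{equation}
All $u_i$ with the same $\tilde{\bm p}$ obey the same Bloch boundary condition, under which $H$ is Hermitian. It follows that $(E_i-E_j)\langle u_j|W|u_i\rangle=0$. The functions $e_i=W^{1/2}u_i/\sqrt{w_i}$ are therefore orthonormal.

The matrix $\gamma_5$ is unitary and commutes with $W$, so $X_{ji}=\langle e_j|\gamma_5e_i\rangle$ and $\|\gamma_5e_i\|=1$. Bessel's inequality gives
\begin{equation}\label{sumrule}
\sum_{j\ne i}|X_{ji}|^2\le1-X_{ii}^2.
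\end{equation}

\medskip\noindent\emph{Step 3: helicity conservation.} In the magnetic case the diagonal term nearly exhausts the sum rule for a light quark. Write $\gamma_5=\rho_1$, $\beta=\rho_3$, and $\bm\alpha=\rho_1\bm\sigma$, where $\rho_i$ and $\bm\sigma$ are two commuting sets of Pauli matrices. Then
\begin{equation}
H=\rho_1D+\rho_3M,\qquad D=\bm\sigma\cdot(-i\nabla-\bm A).
\end{equation}
The eigenstates are products $\zeta\otimes\varphi$, with $D\varphi=\lambda\varphi$ and $(\lambda\rho_1+M\rho_3)\zeta=E\zeta$. Subtracting the equations for $\lambda$ and $-\lambda$ at equal $E$ gives $\lambda\langle\zeta_{-\lambda}|\rho_1|\zeta_\lambda\rangle=0$. So the basis of Step 1 can be chosen to consist of such products.

Put $\eta=\langle\rho_1\rangle=\lambda/E$ and $s=\langle\varphi|\bm\sigma\cdot\kh|\varphi\rangle$. Then $|\eta|<1$, $|s|\le1$, and
\begin{equation}
w_i=1-\eta s>0,\qquad X_{ii}=\frac{\eta-s}{1-\eta s}.
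\end{equation}
Using $1-s^2\le1-\eta^2s^2$ and $1-\eta^2=M^2/E^2$, we find
\begin{equation}
w_i(1-X_{ii}^2)=\frac{(1-\eta^2)(1-s^2)}{1-\eta s}
\le\frac{M^2}{E_i^2}\left(1+\kh\cdot\nabla_{\bm p}E_i\right).
\end{equation}
For general $U$ we use $w_i(1-X_{ii}^2)\le1-\kh\cdot\nabla_{\bm p}E_i$ instead.

A function of $E_i$ times $\nabla_{\bm p}E_i$ is a gradient, and it integrates to zero over the Brillouin zone. In both cases, therefore, every $h(E)\ge0$ satisfies
\begin{equation}\label{integrated}
\int\frac{d^3\tilde p}{(2\pi)^3}\sum_{E_i>E_j}|X_{ji}|^2\,[h(E_i)+h(E_j)]\le\int dE\,N\xi h.
\end{equation}

\medskip\noindent\emph{Step 4: the occupation factors.} From $n/(1-n)=e^{-(E-\mu)/T}$ and $Th_0=n(1-n)$, we have
\begin{equation}
n_i(1-n_j)=Te^{-\omega/2T}\sqrt{h_0(E_i)h_0(E_j)}\le\frac T2e^{-\omega/2T}[h_0(E_i)+h_0(E_j)].
\end{equation}
Inserting this in Eq.~(\ref{master}) and using Eq.~(\ref{integrated}) proves Eq.~(\ref{boundA}).

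For the average, start from $n_i(1-n_j)=(n_j-n_i)/(e^{\omega/T}-1)$. The averaging weight has logarithmic slope at most $1/\delta$ in modulus, and so does its convolution $h_\delta$. Every point of $[E_j,E_i]$ lies within $\omega/2$ of an endpoint. Thus
\begin{equation}
\overline{n_j-n_i}=\int_{E_j}^{E_i}h_\delta\,dE\le\frac\omega2e^{\omega/2\delta}[h_\delta(E_i)+h_\delta(E_j)].
\end{equation}
With Eqs.~(\ref{master}) and (\ref{integrated}), this proves Eq.~(\ref{boundB}).

\medskip
The field now enters only through the density of states. In a magnetar core the charge times the field strength, $|e_qB|$, is small compared with $(\mu-M)^2$. We can then choose
\begin{equation}\label{window}
T,\ \sqrt{|e_qB|}\ \ll\ \delta\ \ll\ \mu-M.
\end{equation}
For example, $\sqrt{eB}=3.4$ MeV at $2\times10^{15}$ G. The average removes the de Haas--van Alphen oscillations, as the variation of density through a star does. By Weyl's law, the density of states smoothed on this scale is the free one, $N=3v\mu^2/\pi^2$. To leading order in the ratios (\ref{window}), the magnetic case of Eq.~(\ref{boundB}) becomes
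\begin{equation}\label{ceiling}
\boxed{\ \overline Q[\PP]\le\frac{3vg^2}{64\pi^4}\,\sup_\omega\frac{\PP(\omega)\,\omega^5}{e^{\omega/T}-1}\ }
\end{equation}
for any field geometry.

The maximum of $x^5/(e^x-1)$ is 21.2. Integrating over directions and summing over flavors gives
\begin{equation}\label{total}
\overline Q\le0.128\,G^2T^5=1.9\times10^{36}\,G^2T_8^5\ \mathrm{erg\,cm^{-3}\,s^{-1}}.
\end{equation}
Without averaging, Eq.~(\ref{boundA}) gives $\max x^4e^{-x/2}=75.0$ in place of 21.2, with the exact thermal density of states.

The choice $\xi=1$ covers electric fields, anomalous magnetic moments, and nonuniform masses. It also covers color superconductors with a momentum-independent gap $\Delta(\bm x)$. Their Bogoliubov--de Gennes Hamiltonian has the form (\ref{H}), with $\mu$ included in $U$, and the axial charge acts as $\gamma_5$ on both Nambu components. For the coupling (\ref{coupling}), Step 2 then applies with $C=\max_qC_q$. In a fully gapped phase, such as uniform color-flavor locked matter, Eq.~(\ref{boundA}) is suppressed by $e^{-\Delta/T}$.

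\section{Axion Emissivity in a Uniform Field}

Landau-level matrix elements for axion emission were given in Ref.~\cite{KWW}, and neutrino synchrotron emission by quarks was treated in Ref.~\cite{GS}. We need the spin-summed element in a compact form, which we derive first. It lets us sum the spectrum in closed form and test Eq.~(\ref{ceiling}).

Equation~(\ref{pencil}) and $[H,\gamma_5]=2M\beta\gamma_5$ turn the squared vertex into $g^2|V|^2$, where
\begin{equation}
|V|^2=|\langle\zeta'|\rho_2|\zeta\rangle|^2|O|^2=\frac12\left(1-\frac{\lambda\lambda'+M^2}{EE'}\right)|O|^2,
\qquad O=\langle\varphi'|e^{-i\bm k\cdot\bm x}|\varphi\rangle.
\end{equation}
Primes denote the final state. Take $\bm B$ along $z$. In Landau level $l$, the two signs of $\lambda$ span the oscillator state $l$ with one spin and the state $l-1$ with the opposite spin. Summing over both signs of $\lambda$ and $\lambda'$, and using $[D,e^{-i\bm k\cdot\bm x}]=-\bm\sigma\cdot\bm k\,e^{-i\bm k\cdot\bm x}$, we get
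\begin{equation}
\sum|O|^2=\Phi,\qquad\sum(\lambda-\lambda')^2|O|^2=k_z^2\Phi+k_\perp^2\Psi.
\end{equation}
Here $\Phi=I_{l',l}^2+I_{l'-1,l-1}^2$ and $\Psi=I_{l'-1,l}^2+I_{l',l-1}^2$, and $I_{l',l}$ is the usual oscillator overlap. These two sums fix $\sum\lambda\lambda'|O|^2$. With $(E-E')^2=k_z^2+k_\perp^2$, the result is
\begin{equation}
\sum|V|^2=\frac{k_\perp^2}{4EE'}(\Psi-\Phi).
\end{equation}

In the regime (\ref{window}) many levels are filled. We can then use the standard limit $I_{l-\nu,l}\to J_\nu(k_\perp p_\perp/|e_qB|)$ for $l\to\infty$ \cite{ST}. The orbital density of states is $3v\mu^2/2\pi^2$, and $\int dE\,n(E)[1-n(E-\omega)]=\omega/(e^{\omega/T}-1)$. Equation~(\ref{golden}) becomes
\begin{equation}\label{spectrum}
\frac{d^2\overline Q}{d\omega\,d\Omega}=\frac{3vg^2}{64\pi^4}\,\frac{\omega^5}{e^{\omega/T}-1}\,S(\omega,\vartheta),
\end{equation}
\begin{equation}
S=\sin^2\vartheta\sum_{\nu\ge1}\Big\langle\big(J_{\nu-1}^2+J_{\nu+1}^2-2J_\nu^2\big)(z)\;
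\delta\big(\omega[1-v\cos\vartheta\cos\vartheta_p]-\nu\omega_B\big)\Big\rangle,
\end{equation}
where $\omega_B=|e_qB|/\mu$ and $z=\omega v\sin\vartheta\sin\vartheta_p/\omega_B$. The angles $\vartheta$ and $\vartheta_p$ are those of the axion and the quark relative to $\bm B$. The brackets denote the average over $\cos\vartheta_p$.

On the support of the delta function, $z=\nu x$ with $x=v\sin\vartheta\sin\vartheta_p/(1-v\cos\vartheta\cos\vartheta_p)<1$. For $\tau=y-x\sin y$, Bessel's expansions of Kepler motion \cite{Watson} read
\begin{align}
\frac{\cos y-x}{1-x\cos y}&=-x+\frac{2(1-x^2)}{x}\sum_{\nu\ge1}J_\nu(\nu x)\cos\nu\tau,\\
\frac{\sqrt{1-x^2}\,\sin y}{1-x\cos y}&=2\sqrt{1-x^2}\sum_{\nu\ge1}J_\nu'(\nu x)\sin\nu\tau.
\end{align}
The squares of the left sides add to one. Averaging this identity over $\tau$ and using $J_{\nu\pm1}=J_\nu/x\mp J_\nu'$ gives
\begin{equation}
\sum_{\nu\ge1}\big(J_{\nu-1}^2+J_{\nu+1}^2-2J_\nu^2\big)(\nu x)
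=2\sum_{\nu\ge1}\left[(x^{-2}-1)J_\nu^2+J_\nu'^2\right](\nu x)=1.
\end{equation}
Consequently,
\begin{equation}\label{norm}
\int_0^\infty S\,d\omega=\sin^2\vartheta\,\frac{\operatorname{artanh}(v\cos\vartheta)}{v\cos\vartheta}.
\end{equation}
The field strength moves the spectral weight in frequency but does not change its total. At $\vartheta=\pi/2$ the total is exactly one, the largest value compatible with Eq.~(\ref{ceiling}).

In that direction the spectrum consists of lines, $S=\sum_\nu S_\nu\,\delta(\omega-\nu\omega_B)$. The identities $\langle J_\nu^2(t\sin\vartheta_p)\rangle=(2t)^{-1}\int_0^{2t}J_{2\nu}(y)\,dy$ and $J_{m-2}-2J_m+J_{m+2}=4J_m''$ give their strengths:
\begin{equation}\label{lines}
S_\nu=\frac{2J_{2\nu}'(2\nu v)}{\nu v},\qquad\sum_{\nu\ge1}S_\nu=1.
\end{equation}
At $v=1$ the first four are $0.448$, $0.149$, $0.078$, and $0.049$. The power series of $S_1$ alternates with decreasing terms, so
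\begin{equation}
S_1\ge1-\frac23v^2+\frac18v^4-\frac1{90}v^6>0.447.
\end{equation}

\medskip\noindent\textbf{Sharpness.} Choose $\omega_B$ equal to the frequency that maximizes the right side of Eq.~(\ref{ceiling}). The first line alone then supplies the fraction $S_1$ of the bound. {\itshape In the regime (\ref{window}), the supremum of $\overline Q[\PP]$ over all static magnetic fields therefore lies between $0.447$ and $1$ times the right side of Eq.~(\ref{ceiling}), for every $v$. Since $S_1\to1$ as $v\to0$, the constant $3/64\pi^4$ cannot be lowered.}

\medskip
As a check, take $v\to1$ and $\omega_B\ll T$. At large $\nu$, $S_\nu\simeq2\nu^{-5/3}/[3^{1/3}\Gamma(1/3)]=0.518\,\nu^{-5/3}$. The emission is beamed along the quark momentum, so other directions follow from $\omega_B\to\omega_B\sin\vartheta$. Integrating Eq.~(\ref{spectrum}) gives $8.64\times10^{-3}g^2\omega_B^{2/3}T^{13/3}$ per color. This is the law of Ref.~\cite{BG}, whose coefficient is quoted as $8.67\times10^{-3}$ in Ref.~\cite{KWW}.

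\section{Inverse Primakoff Effect in the Magnetosphere}

Raffelt and Stodolsky \cite{RS} derived the mixing of relativistic axions and photons from $\mathcal L=g_{a\gamma\gamma}\,a\,\bm E\cdot\bm B$. For a radial ray through a vacuum dipole field, the weak-mixing probability is
\begin{equation}
P_{a\to\gamma}=\left|\int_R^\infty dr\,\frac{g_{a\gamma\gamma}B(r)}2
\exp\left[i\int^r dr'\left(\frac{m_a^2}{2\omega}+\Delta_\parallel\right)\right]\right|^2,
\qquad\Delta_\parallel=\frac{7\alpha\omega}{90\pi}\frac{B^2}{B_c^2},
\end{equation}
where $B(r)=B_T(R/r)^3$, $B_c=4.41\times10^{13}$ G, and $\alpha$ is the fine-structure constant.

Define the conversion radius by $r_c\Delta_\parallel(r_c)=1$. This gives
\begin{equation}
r_c/R=180\,b^{2/5}(\omega/\mathrm{keV})^{1/5}.
\end{equation}
For $2\times10^{15}$ G and 5 keV it is $620R$, much larger than the $30R$ quoted in Ref.~\cite{Das}. In terms of $x=r/r_c$ and $\kappa=m_a^2r_c/2\omega$,
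\begin{equation}
P_{a\to\gamma}=\left[\frac{g_{a\gamma\gamma}B(r_c)r_c}{2}\right]^2|\mathcal I(\kappa)|^2,\qquad
\mathcal I=\int_0^\infty\frac{dx}{x^3}\,e^{i\kappa x-i/(5x^5)}.
\end{equation}
We have extended the integral from $R/r_c$ down to zero. One integration by parts shows that this changes $\mathcal I$ by at most $2(R/r_c)^3$. Strong-field corrections to $\Delta_\parallel$ affect only this rapidly oscillating inner region.

Rotate the contour to $x=ye^{i\pi/10}$. Both exponentials are bounded by one in the sector, and the arcs at zero and infinity vanish. Thus
\begin{equation}
|\mathcal I(\kappa)|\le\int_0^\infty\frac{dy}{y^3}\,e^{-1/(5y^5)-\kappa y\sin(\pi/10)},
\end{equation}
with equality at $\kappa=0$. Dropping the $\kappa$ term, or using $te^{-t}\le1/e$, gives
\begin{equation}\label{Ibounds}
|\mathcal I|\le5^{-3/5}\Gamma(2/5)=0.845,\qquad
\kappa|\mathcal I|\le\frac{5^{-2/5}\Gamma(3/5)}{e\sin(\pi/10)}=0.931.
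\end{equation}
The first inequality shows that the known massless result \cite{Fortin,Buschmann} bounds the probability at every mass:
\begin{equation}\label{P0}
P_{a\to\gamma}\le P_0=6.7\times10^{-6}\left(\frac{g_{a\gamma\gamma}}{10^{-12}\ \mathrm{GeV^{-1}}}\right)^2b^{2/5}\left(\frac{\omega}{\mathrm{keV}}\right)^{-4/5}.
\end{equation}

\section{Photon Flux in the keV-Band}

Since $r_c\gg R$, the axions that travel toward Earth all cross nearly the same conversion region. The flux is $F=d^{-2}\int dV\sum_q\overline Q[P_{a\to\gamma}]$. We insert $\PP=P_0$ in Eq.~(\ref{ceiling}) and use $\max x^{21/5}/(e^x-1)=6.32$. For an isothermal star of unpaired quarks, with $G^2$ averaged over the volume, this gives
\begin{align}\label{flux}
F\le F_{\max}&=6.32\,\frac{R^3G^2T^5P_0(T)}{16\pi^3d^2}\notag\\
&=6.0\times10^{-15}\left(\frac{G\,g_{a\gamma\gamma}}{10^{-21}\ \mathrm{GeV^{-1}}}\right)^2b^{2/5}\,T_8^{21/5}\ \fu.
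\end{align}
Neither the interior field nor the axion mass appears. The unaveraged bound (\ref{boundA}) replaces 6.32 by 15.5 and uses the exact thermal density of states.

The ceiling is approached without fine tuning. Take $\kappa\ll1$, $T=10^8$ K, $\mu=400$ MeV, $v\simeq1$, and a uniform interior field of $2\times10^{15}$ G perpendicular to the line of sight. Then $\omega_B=19.7$ keV for up quarks and $9.9$ keV for down quarks. The first four lines of Eq.~(\ref{lines}) already give 45\% and 26\% of the respective contributions to $F_{\max}$.

\medskip\noindent\emph{The benchmark of Ref.~\cite{Das}.} It has $f_a=10^{15}$ GeV, $g_{a\gamma\gamma}=10^{-18}$ GeV$^{-1}$, and $b\le10$. Even for $T=10^9$ K, Eqs.~(\ref{G}) and (\ref{flux}) give
\begin{equation}
F<2\times10^{-34}\ \fu.
\end{equation}
This is more than 17 orders of magnitude below $10^{-16}\ \fu$, which we take as a generous threshold for a deep X-ray exposure.

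The processes that we omitted cannot rescue a persistent signal at this benchmark. Above 0.1 keV, Eq.~(\ref{P0}) gives $P_{a\to\gamma}<1.1\times10^{-16}$. Radiating a rest mass of $2M_\odot$ entirely in axions over $10^4$ yr would then give a direction-averaged flux below $3\times10^{-18}\ \fu$.

\medskip\noindent\emph{Other QCD axions.} Lowering $f_a$ strengthens the couplings but raises the mass, since $m_af_a=5.7\times10^{15}$ eV$^2$ \cite{mass}. The KSVZ and DFSZ models satisfy $|g_{a\gamma\gamma}|\le\alpha/\pi f_a$. The second inequality in Eq.~(\ref{Ibounds}) then gives
\begin{equation}
G^2P_{a\to\gamma}\le0.87\left[\frac{\alpha\Lambda B(r_c)\,\omega}{\pi(m_af_a)^2}\right]^2
\simeq1.1\times10^{-33}\,b^{-2/5}\left(\frac{\omega}{\mathrm{keV}}\right)^{4/5},
\end{equation}
in which $f_a$ has cancelled. With $\max x^{29/5}/(e^x-1)=81.4$, Eq.~(\ref{ceiling}) gives
\begin{equation}\label{QCD}
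F\lesssim4\times10^{-22}\,b^{-2/5}\,T_8^{29/5}\ \fu.
\end{equation}
This requires the endpoint term to be negligible, $\kappa(R/r_c)^3\ll1$. At $\omega\sim T$ with $b,T_8\gtrsim1$, that holds for all $f_a\ge10^9$ GeV.

\medskip\noindent\emph{Gamma rays.} Let $\PP=1$ above 30 MeV and $\PP=0$ below. For $T\le10^9$ K, the supremum in Eq.~(\ref{boundA}) is less than $10^{-65}T^5$. This thermal emission gives no Fermi-LAT signal even if every axion converts.

\section{Conclusions, Outlook, and Model Predictions}

Axion emission by Dirac quasiparticles in a static background is limited by the sum rule (\ref{sumrule}). Where earlier work computed the emission for a given uniform field, Eqs.~(\ref{boundA}) and (\ref{boundB}) bound it for all fields. These include strongly quantizing fields, tangled fields, and the flux-tube lattices for which Ref.~\cite{KWW} had no controlled result. For degenerate matter, Eq.~(\ref{ceiling}) determines the maximum over all magnetic fields to within a factor of 2.24 at every Fermi velocity, and exactly as $v\to0$.

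For a strange quark star in SGR 0501$+$4516, the predicted spectrum for a uniform interior field and a light axion is Eq.~(\ref{spectrum}) multiplied by $P_0$. The signal is strongest when the cyclotron frequency is a few times $T$. With the measured dipole field, a flux of $10^{-16}\ \fu$ requires
\begin{equation}
G\,g_{a\gamma\gamma}\gtrsim1.3\times10^{-22}\,T_8^{-21/10}\ \mathrm{GeV^{-1}}.
\end{equation}
For the light quarks in the example of Section 7, about twice this coupling is sufficient. The possible targets are therefore light axion-like particles. The QCD axion is limited by Eq.~(\ref{QCD}), and the detection proposed in Ref.~\cite{Das} is not possible at its benchmark.

Two questions remain open. The first is the exact optimum for relativistic quarks, within the factor of 2.24. The second is an extension of the sum rule to the time-dependent fields of quark--quark collisions. For degenerate leptons, collisions give an emissivity proportional to $T^6$ or $T^{17/3}$ \cite{Fiorillo}, a higher power of $T$ than in Eq.~(\ref{total}). A single bound covering both mechanisms would limit the total quasiparticle emission of a quark core.

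\begin{thebibliography}{99}
\bibitem{Witten} E. Witten, Phys. Rev. D \textbf{30}, 272 (1984); C. Alcock, E. Farhi, and A. Olinto, Astrophys. J. \textbf{310}, 261 (1986).
\bibitem{Fortin} J.-F. Fortin and K. Sinha, JHEP \textbf{06}, 048 (2018); J.-F. Fortin et al., arXiv:2101.05302.
\bibitem{Das} C.R. Das, Adv. Nucl. Sci. Appl. \textbf{1}(2), 69 (2025), arXiv:2507.01373.
\bibitem{BG} A.V. Borisov and V.Yu. Grishina, JETP \textbf{79}, 837 (1994).
\bibitem{KWW} M. Kachelrie\ss, C. Wilke, and G. Wunner, Phys. Rev. D \textbf{56}, 1313 (1997).
\bibitem{Maruyama} T. Maruyama, A.B. Balantekin, M.-K. Cheoun, T. Kajino, and G.J. Mathews, Phys. Lett. B \textbf{779}, 160 (2018).
\bibitem{NJL} Y. Nambu and G. Jona-Lasinio, Phys. Rev. \textbf{122}, 345 (1961); M. Buballa, Phys. Rep. \textbf{407}, 205 (2005).
\bibitem{DV} P. Di Vecchia and G. Veneziano, Nucl. Phys. B \textbf{171}, 253 (1980).
\bibitem{chi} J.P. Carlomagno, D. G\'omez Dumm, and N.N. Scoccola, arXiv:2501.02782.
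\bibitem{obs} A. Camero et al., Mon. Not. R. Astron. Soc. \textbf{438}, 3291 (2014); L. Lin et al., arXiv:1211.0988.
\bibitem{spin} G. Raffelt and D. Seckel, Phys. Rev. D \textbf{52}, 1780 (1995); G. Sigl, Phys. Rev. Lett. \textbf{76}, 2625 (1996).
\bibitem{AW} S.L. Adler, Phys. Rev. Lett. \textbf{14}, 1051 (1965); W.I. Weisberger, ibid. \textbf{14}, 1047 (1965); S. Weinberg, Phys. Rev. \textbf{177}, 2604 (1969); S.R. Beane and T.J. Hobbs, arXiv:1512.00098.
\bibitem{GS} R. Ghosh and I.A. Shovkovy, arXiv:2504.21083.
\bibitem{ST} A.A. Sokolov and I.M. Ternov, \emph{Synchrotron Radiation} (Akademie-Verlag, Berlin, 1968).
\bibitem{Watson} G.N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge, 1944), Ch. XVII.
\bibitem{RS} G. Raffelt and L. Stodolsky, Phys. Rev. D \textbf{37}, 1237 (1988).
\bibitem{Buschmann} M. Buschmann, R.T. Co, C. Dessert, and B.R. Safdi, Phys. Rev. Lett. \textbf{126}, 021102 (2021).
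\bibitem{mass} G. Grilli di Cortona, E. Hardy, J. Pardo Vega, and G. Villadoro, JHEP \textbf{01}, 034 (2016).
\bibitem{Fiorillo} D.F.G. Fiorillo, A. Lella, G.G. Raffelt, N. Selimovi\'c, and E. Vitagliano, arXiv:2605.24081.
\end{thebibliography}

\end{document}
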